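\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Rational Curves on K3 via a Covering Space]
{A Covering Space Proof that Rational Curves on K3 are Nodal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}

This note gives a short proof of a theorem of Xi Chen.

\begin{thm}\label{t1}
Let $g\ge 2$. On a general K3 surface with a primitive polarization $L$
of degree $2g-2$, every rational curve in $|L|$ is nodal.
\end{thm}

Here ``general'' refers to a nonempty Zariski open subset of the moduli
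space, and a rational curve is an integral curve of geometric genus
zero. For the role of the theorem in curve counting, see \cite{C1} and
the recent survey \cite{D}.

Chen's first proof \cite{C2} degenerates the K3 surface to a union of two
scrolls. His second proof \cite{C3}, the simplest we know of, uses the
elliptic K3 surface $S$ of Bryan and Leung \cite{B-L}. There a rational
curve specializes to the section together with some nodal fibers, and the
difficulty is that a fiber $E$ may occur with high multiplicity. Chen
blows up repeatedly along $E$, classifies the limit curves on the last
exceptional surface, and adds up lower bounds for $\delta$-invariants
that rest on local results of \cite{C2}.

We keep this degeneration and replace the analysis along $E$. The part of
the normalized curve lying near $E$ is a disk, so it lifts to the
universal cover of a neighborhood of $E$ in the total space. On a large
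piece of that cover there are holomorphic functions satisfying
\begin{equation}\label{e1}
xy=\prod_{i=0}^n\bigl(z-a_i(t)\bigr),
\end{equation}
where $t$ is the parameter of the family. Since $L$ has degree one on the
fibers of $S$, each lifted disk is a graph over the $z$-line. In
particular it is smooth. Along such a graph, $x$ is a unit times a
product of some of the factors in \eqref{e1}. Comparing these products
shows that two lifts meet transversely and that three lifts never meet,
which proves the theorem. The multiplicity of $E$ plays no role, and we
need neither a classification of limits nor a count of singular points.

Several ingredients are borrowed. The use of $S$ for this problem, and
the first order condition we put on the family, come from \cite{C3}.
Bryan and Leung lift stable maps in the central fiber to a chain of
rational curves covering $E$. Equation \eqref{e1} is the classical
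deformation of the resolved $A_n$ singularity (see \cite{K-M}), and
describing curves on it by distributing the factors between $x$ and $y$
is Hitchin's device for finding twistor lines \cite{Hi}. No result of
\cite{C1}, \cite{C2} or \cite{C3} is assumed. Apart from standard facts on
K3 surfaces and families of curves, we quote Riemenschneider's theorem
that an exceptional curve can be blown down in a family; it is stated in
\ref{s3:1}.

The ground field is $\BC$ and neighborhoods are analytic. Disks are shrunk
around the origin whenever necessary.

\section{Degeneration to an elliptic K3 surface}\label{s2}

Let $\varphi:S\to\BP^1$ be an elliptic K3 surface with a section $C$, all
of whose singular fibers are irreducible and nodal. A general Weierstrass
equation gives such a surface. Let $F$ be the class of a fiber and
$L=\CO_S(C+gF)$. Then $L\cdot F=1$, $L\cdot C=g-2$ and $L^2=2g-2$, so $L$
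is primitive, nef and big. Its higher cohomology vanishes and
$h^0(L)=g+1$. Hence every member of $|L|$ is the sum of $C$ and $g$
fibers.

We recall the following facts from \cite[Ch.~6]{Hu} and
\cite[Sec.~3.3]{Se}. A line bundle $M$ on $S$ extends to the first order
deformation $\theta\in H^1(T_S)$ if and only if $\theta$ is orthogonal to
$c_1(M)\in H^1(\Omega_S)$ under Serre duality. The deformations of $(S,L)$
are parameterized by a $19$-dimensional ball with tangent space
$c_1(L)^\perp$. Outside countably many proper analytic subsets of the
ball, the Picard group is generated by $L$.

Restrict this family to a very general line through the origin. We get a
smooth family $X\to\Delta$ with parameter $t$, central fiber $X_0=S$, and a
line bundle with restrictions $L_t$ to $X_t$. Since $c_1(F)$ and $c_1(L)$
are linearly independent, it has these two properties:
\begin{enumerate}
\item[A1.] $\CO_S(F)$ does not extend to the first order neighborhood
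$\{t^2=0\}$ of $S$ in $X$;
\item[A2.] $\Pic(X_t)=\BZ L_t$ for all but countably many $t$.
\end{enumerate}
The linear systems $|L_t|$ form a $\BP^g$-bundle over $\Delta$. For $t$ as
in A2, the bundle $L_t$ is ample and all members of $|L_t|$ are integral.

It is enough to find one such $t$ for which all rational curves in $|L_t|$
are nodal. Indeed, the moduli space of primitively polarized K3 surfaces
of degree $2g-2$ is irreducible \cite[Ch.~6]{Hu}, and the surfaces on which
every curve in the primitive class is integral form a Zariski open subset.
In a flat family of integral curves, being rational is a closed condition
\cite[Sec.~2]{D-H} and being nodal is an open one. Linear systems are
proper, so within this open subset the conclusion of Theorem \ref{t1} is a
Zariski open condition.

Suppose there is no such $t$. The non-nodal rational curves then form a
constructible subset of our $\BP^g$-bundle that meets all but countably
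many fibers. Taking an arc in its closure, we obtain a base change
$t=\tau^\alpha$ and a flat family $Y$ of curves $Y_\tau\in|L_t|$ over a
disk $\Delta_\tau$, with $Y_\tau$ rational and not nodal for every
$\tau\ne0$. We will show that this is impossible. The base change is
applied only to the curves: $X$ always denotes the original threefold.

\begin{lem}\label{lem1}
There are a composite of point blowups
$\beta:P\to\BP^1\times\Delta_\tau$, with centers over $\tau=0$, and a
proper map $f:P\to X$ with $t\circ f=\tau^\alpha$, such that
\begin{enumerate}
\item $f:P_\tau\to Y_\tau$ is the normalization for $\tau\ne0$;
\item $f$ maps the proper transform $C'$ of $\BP^1\times\{0\}$
isomorphically onto $C$, and $\varphi\circ f=\beta$ on the points of $P_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a resolution of singularities of $Y$. Then (1) holds for small
$\tau$, so $P_\tau\cong\BP^1$. As $C$ has multiplicity one in $Y_0$,
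exactly one component $C'$ of $P_0$ dominates $C$. It has multiplicity one
and maps isomorphically onto $C$. On every other component,
$\varphi\circ f$ is constant.

If $P_0$ is reducible, its components of negative canonical degree are
$(-1)$-curves. Since $K_P\cdot P_0=-2$ and $C'$ has multiplicity one, there
is such a component other than $C'$. Contract it and repeat. We end with a
$\BP^1$-bundle whose central fiber is the image of $C'$, and we trivialize
it so that $\beta=\varphi\circ f$ on $C'$. The fibers of $\beta$ in $P_0$
are connected and meet $C'$, so the equality holds on all of $P_0$.
\end{proof}

All components of $P_0$ are rational, so $Y_0$ consists of $C$ and nodal
fibers. It is smooth away from these fibers, and therefore the singular
points of $Y_\tau$ approach them as $\tau\to0$.

Fix a nodal fiber $E$. Choose a coordinate $s$ on $\BP^1$ vanishing at
$\varphi(E)$, and use it to regard $\varphi$ as a function near $E$ in $S$.
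Let $U\subset X$ be an open neighborhood that deformation retracts onto
$E$, let $\wt U$ be its universal cover, and let $\sigma$ generate the deck
group $\BZ$. The preimage of $E$ is an infinite chain of smooth rational
curves $E_k$, numbered so that $\sigma(E_k)=E_{k+1}$; the numbering may be
shifted at will. Put $p_k=E_k\cap E_{k+1}$. On the surface
$\wt U_0=\{t=0\}$, the function $\varphi$ is $\sigma$-invariant and has
divisor $\sum E_k$. In particular $E_k^2=-2$.

\begin{prop}\label{prop1}
Let $n\ge4$ and $Z=E_1\cup\dots\cup E_n$. There are holomorphic functions
$x,y,z$ on a neighborhood of $Z$ in $\wt U$, and germs
$a_0,\dots,a_n\in\BC\{t\}$ vanishing at $0$, such that \eqref{e1} holds and
\begin{enumerate}
\item on $\wt U_0$ we have $z=\varphi$, and $x$ has divisor
$\sum_{k=1}^{n+1}kE_k$ near $Z$;
\item the derivatives $a_0'(0),\dots,a_n'(0)$ are distinct.
\end{enumerate}
\end{prop}

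This statement concerns $X$ alone. From it we will deduce the following.

\begin{prop}\label{prop2}
There is a neighborhood of $E$ in $X$ in which $Y_\tau$ has only nodes as
singularities, for all small $\tau\ne0$.
\end{prop}

Applied to each nodal fiber, Proposition \ref{prop2} shows that $Y_\tau$ is
nodal for small $\tau\neq0$. This contradicts the choice of $Y$ and proves
Theorem \ref{t1}.

Two preparatory lemmas are proved in Sec.~\ref{s3}. Proposition
\ref{prop2} is derived in Sec.~\ref{s4}, and the functions of Proposition
\ref{prop1} are constructed in Sec.~\ref{s5}.

\section{Preliminaries}\label{s3}

\subsection{Functions near a Chain of $(-2)$-Curves}\label{s3:1}

Let $t:W\to\Delta$ be a holomorphic submersion from a threefold, and let
$Z\subset W_0$ be a connected compact curve that can be blown down to a
point in $W_0$. Riemenschneider's theorem \cite{R1} (see also \cite{R2})
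says that it can then be blown down in the family: after shrinking $W$
around $Z$, there is a proper holomorphic map $\rho:W\to W'$ of complex
spaces over $\Delta$ with $Z=\rho^{-1}(o)$ for some point $o\in W'$. We need
a standard consequence.

\begin{lem}\label{lem2}
Suppose that $Z\subset W_0$ is a chain of smooth rational $(-2)$-curves.
\begin{enumerate}
\item Every holomorphic function near $Z$ in $W_0$ extends to a
neighborhood of $Z$ in $W$.
\item A divisor defined near $Z$ in $W$ that has degree zero on each
component of $Z$ is principal near $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $H^i(Z,\cdot)$ for the direct limit of cohomology over the
neighborhoods of $Z$. In $W_0$ the chain blows down to a singularity of
type $A$, which is rational, so $H^1(Z,\CO_{W_0})=0$. By the sequence
\begin{equation}\label{e2}
0\to\CO_W\xrightarrow{\ t\ }\CO_W\to\CO_{W_0}\to0,
\end{equation}
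multiplication by $t$ is surjective on $H^1(Z,\CO_W)=(R^1\rho_*\CO_W)_o$.
This is a finite $\CO_{W',o}$-module because $\rho$ is proper, so it
vanishes by Nakayama's lemma. Now (1) follows from \eqref{e2}. The
exponential sequence shows that $H^1(Z,\CO_W^*)$ injects into
$H^2(Z,\BZ)$, which gives (2).
\end{proof}

\subsection{A Key Lemma on Graphs}

\begin{lem}\label{lem3}
Let $a_0,\dots,a_n\in\BC\{t\}$ vanish at $0$ and have distinct derivatives
$b_i=a_i'(0)$, and put $t=\tau^\alpha$ with $\alpha\ge1$. For $k$ in a
finite set of nonnegative integers, let $\xi_k,\eta_k\in\BC\{z,\tau\}$
satisfy
\begin{equation}\label{e3}
\xi_k\eta_k=\prod_{i=0}^n\bigl(z-a_i(t)\bigr),\qquad
\ord_{z=0}\xi_k(z,0)=k.
\end{equation}
Then there is $\varepsilon>0$ such that, for all small $\tau\ne0$, the
graphs
\[
\Gamma_k=\bigl\{(\xi_k(z,\tau),\eta_k(z,\tau),z):|z|<\varepsilon\bigr\}
\subset\BC^3
\]
have distinct tangent lines wherever two of them meet, and no three of them
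have a common point.
\end{lem}

\begin{proof}
For $A\subset\{0,\dots,n\}$, let $A^c$ be its complement and put
$Q_A=\prod_{i\in A}(z-a_i(t))$. By unique factorization in
$\BC\{z,\tau\}$, there are subsets $A_k$ and units $\gamma_k$ with
\[
\xi_k=\gamma_kQ_{A_k},\qquad \eta_k=\gamma_k^{-1}Q_{A_k^c}.
\]
Setting $\tau=0$ shows that $|A_k|=k$.

Let $k>l$, and put $I=A_k\setminus A_l$, $J=A_l\setminus A_k$ and
$G=\gamma_kQ_I-\gamma_lQ_J$. Then
\begin{equation}\label{e4}
(\xi_k-\xi_l,\ \eta_k-\eta_l)
=G\cdot\bigl(Q_{A_k\cap A_l},\
-\gamma_k^{-1}\gamma_l^{-1}Q_{(A_k\cup A_l)^c}\bigr).
\end{equation}
For small $\tau\ne0$ the $a_i(t)$ are distinct, so the vector multiplying
$G$ vanishes nowhere. Thus $\Gamma_k$ and $\Gamma_l$ meet exactly over the
zeros of $G(\cdot,\tau)$, and their tangent lines are distinct over a simple
zero.

Since $|I|-|J|=k-l>0$, the function $G(z,0)$ has order $|J|$ at the origin.
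Fix $\varepsilon$ small enough, for all pairs $k>l$, that it has no other
zero with $|z|\le\varepsilon$. For small $\tau$, the function
$G(\cdot,\tau)$ then has exactly $|J|$ zeros in $|z|<\varepsilon$, counted
with multiplicity. To locate them, substitute $z=t\zeta$:
\[
t^{-|J|}G(t\zeta,\tau)
=t^{k-l}\gamma_k\prod_{i\in I}\Bigl(\zeta-\frac{a_i(t)}{t}\Bigr)
-\gamma_l\prod_{j\in J}\Bigl(\zeta-\frac{a_j(t)}{t}\Bigr).
\]
As $\tau\to0$, this converges locally uniformly in $\zeta$ to
$-\gamma_l(0,0)\prod_{j\in J}(\zeta-b_j)$. By Hurwitz's theorem,
$G(\cdot,\tau)$ has zeros
\begin{equation}\label{e5}
z=t\,(b_j+o(1)),\qquad j\in A_l\setminus A_k.
\end{equation}
These $|J|$ zeros are distinct. So they are all the zeros, and each is
simple. This proves the first assertion.

Now suppose that $\Gamma_k,\Gamma_l,\Gamma_m$, with $k>l>m$, have a common
point for arbitrarily small $\tau\ne0$. Applying \eqref{e5} to the pairs
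$(k,l)$ and $(l,m)$ gives $b_i=b_j$ for some $i\in A_l\setminus A_k$ and
$j\in A_m\setminus A_l$. But $i\in A_l$ and $j\notin A_l$, so $i\ne j$, a
contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{s4}

By Lemma \ref{lem1}, the set $T=f^{-1}(E)$ is the fiber of $\beta$ over the
point $s=\tau=0$. Let $V\subset P$ be the preimage under $\beta$ of a small
bidisk around that point. Then $f(V)\subset U$, and $V$ is simply connected,
being a blowup of a bidisk. So $f|_V$ has a lift $\wt f:V\to\wt U$.

After shrinking $V$, the set $\wt f(V)$ is relatively compact. Hence only
finitely many of the lifts $\sigma^j\circ\wt f$ have an image that meets
$\wt f(V)$. We fix this finite collection of lifts, and keep it when $V$ is
shrunk further. Choose the numbering of the chain and $n\ge4$ so that all of
them map $T$ into $Z=E_1\cup\dots\cup E_n$. Let $x,y,z$ be given by
Proposition \ref{prop1}, and shrink $V$ so that our lifts map it into the
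domain of these functions.

The section $C$ crosses $E$ transversely at a smooth point of $E$. So each
of our lifts maps $C'\cap V$ to a curve that crosses the chain transversely
at a point of exactly one $E_k$, and different lifts give different $k$.
Denote the lift with index $k$ by $f_k$.

The functions $x_k=x\circ f_k$, $y_k=y\circ f_k$ and $z_k=z\circ f_k$
descend under $\beta$ to holomorphic functions of $(s,\tau)$. Restricting
them to $C'$ and using Proposition \ref{prop1}(1), we find
\[
z_k(s,0)=s,\qquad \ord_{s=0}x_k(s,0)=k.
\]
Thus $(z_k,\tau)$ is a system of coordinates at the origin. Write
$x_k=\xi_k(z_k,\tau)$ and $y_k=\eta_k(z_k,\tau)$. The germs $\xi_k,\eta_k$
satisfy \eqref{e3}, so Lemma \ref{lem3} applies to them.

Shrink $V$ once more. For small $\tau\ne0$, the map $(x,y,z)\circ f_k$ then
embeds the disk $V_\tau=V\cap P_\tau$ as an open subset of $\Gamma_k$. It
follows that $f_k$ itself embeds $V_\tau$, with smooth image
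$D_k=f_k(V_\tau)$. A tangency between two of the $D_k$, or a point common to
three of them, would be carried by $(x,y,z)$ to a point of the same kind for
the $\Gamma_k$. By Lemma \ref{lem3}, neither occurs.

Since $f$ is proper, $E$ has a neighborhood $N\subset U$ with
$f^{-1}(N)\subset V$. Let $q\in Y_\tau\cap N$, let $w_1,\dots,w_r\in V_\tau$
be its preimages in the normalization, and put $\wt q=\wt f(w_1)$. For each
$j$ there is exactly one lift sending $w_j$ to $\wt q$. Its image meets
$\wt f(V)$, so it is one of the $f_k$. These $r$ lifts are distinct, because
each is injective on $V_\tau$. The covering map therefore identifies the
branches of $Y_\tau$ at $q$ with the germs at $\wt q$ of $r$ different disks
$D_k$. So $r\le2$, the branches are smooth, and they are transverse if
$r=2$. That is, $q$ is a smooth point or a node. \qed

\section{Proof of Proposition \ref{prop1}}\label{s5}

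\subsection{Construction of the Functions}

By Lemma \ref{lem2}(1), $\varphi$ extends to a holomorphic function $z$ near
$Z$ in $\wt U$. At each of $p_0,\dots,p_n$, the function $\varphi$ has a
nondegenerate critical point with value $0$. The holomorphic Morse lemma with
a parameter gives coordinates $(u,v,t)$ centered at $p_i$ in which
\begin{equation}\label{e6}
z=uv+a_i(t),\qquad E_i=\{u=t=0\},\qquad E_{i+1}=\{v=t=0\}.
\end{equation}
This defines the germs $a_i$, and $a_i(0)=0$.

For $0\le i\le n$, define an effective divisor $R_i$ near $Z$ by the
following local equations at the points of $Z$:
\[
\begin{cases}
1&\text{on }E_k\setminus\{p_i\}\text{ for }k\le i,\\
v&\text{at }p_i,\\
z-a_i(t)&\text{on }E_k\setminus\{p_i\}\text{ for }k>i.
\end{cases}
\]
They agree up to units by \eqref{e6}, since near $p_i$ the function $v$ is a
unit along $E_i\setminus\{p_i\}$ and $u$ is a unit along
$E_{i+1}\setminus\{p_i\}$. Near $Z$, the restriction of $R_i$ to $\wt U_0$ is
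$E_{i+1}+\dots+E_{n+1}$. So $R=R_0+\dots+R_n$ restricts to
$\sum_{k=1}^{n+1}kE_k$, and
\[
R\cdot E_k=(k-1)-2k+(k+1)=0\qquad(1\le k\le n).
\]
By Lemma \ref{lem2}(2), $R$ is the divisor of a holomorphic function $x$ near
$Z$. Each $R_i$ is contained in the divisor of $z-a_i(t)$, so
$y=x^{-1}\prod_{i=0}^n(z-a_i(t))$ is holomorphic. This gives \eqref{e1} and
assertion (1).

\subsection{Separation of the Critical Values}

It remains to prove (2). This step is the counterpart of
\cite[Proposition 2.1]{C3}, and it is the only place where A1 is used.

Since $\varphi$ is $\sigma$-invariant, we can write
\begin{equation}\label{e7}
\sigma^*z-z=t\,h
\end{equation}
with $h$ holomorphic near $E_1\cup\dots\cup E_{n-1}$. On this connected
compact curve, $h$ is a constant $c$. By \eqref{e6}, the differential of $z$
at $p_i$ is $a_i'(0)\,dt$. Differentiating \eqref{e7} at $p_i$ therefore
gives
\[
a_{i+1}'(0)-a_i'(0)=c\qquad(0\le i\le n-1).
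\]
So it suffices to show that $c\ne0$.

Suppose that $c=0$. Near $E_2$, the ideal $(z,t)$ is the ideal of the reduced
curve $E_1\cup E_2\cup E_3$. As $n\ge4$, the function $h$ vanishes on this
curve, so locally $h\in(z,t)$. By \eqref{e7}, $\sigma^*z$ is then a unit
multiple of $z$ modulo $t^2$ at every point of $E_2$. In particular, $\sigma$
carries the germ of the subspace $\{z=t^2=0\}$ at $p_1$ to its germ at $p_2$.
Now $E$ is obtained from $E_2$ by identifying $p_1$ with $p_2$ through
$\sigma$. Hence the germ of this subspace along $E_2$ descends to a Cartier
divisor on $\{t^2=0\}\subset X$ whose restriction to $S$ is $E$. Its line
bundle extends $\CO_S(F)$, contrary to A1. \qed

\end{document}
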